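# Universal self-trapped clusters in a spin-orbit coupled Fermi sea

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground-state energy of a mobile impurity in a dilute two-dimensional Fermi gas with Rashba spin-orbit coupling, exactly to leading order at weak attraction. Binding does not stop at the universal trimer known in this system. At every mass ratio, the impurity binds clusters whose fermion number grows at least as $\ln^2(E_0/E_b)$, where $E_b$ is the two-body binding energy and $E_0$ is the spin-orbit energy. At zero density the total binding energy is proportional to $E_0/\ln^4(E_0/E_b)$, with an explicit coefficient, whereas that of the trimer vanishes at least as a power of $E_b$. In a dilute Fermi sea we obtain the full scaling function of the energy, and show that any ansatz with a bounded number of particle-hole pairs misses a finite part of it. The results follow from matching upper and lower bounds that are uniform in the short-range cutoff.

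*Introduction.*— The number of identical fermions that one impurity can bind is a basic link between few- and many-body physics. For zero-range forces and parabolic bands, the Fermi pressure keeps this number small unless the impurity is very light. In two dimensions, the trimer, tetramer and pentamer require fermion-to-impurity mass ratios above 3.33, 3.38 and 5.14 [1,2], and mean-field theory gives the threshold $1.074N^2$ for $N$ fermions [3]. Accordingly, an impurity in a Fermi sea is usually well described with very few particle-hole pairs [4,5]. In two dimensions, one pair provably gives the leading weak-coupling energy when the impurity-to-fermion mass ratio exceeds 1.225 [6].

Spin-orbit coupling (SOC) makes three-body binding easier [7,8]. Qiu, Cui and Yi [9] studied an impurity in a two-dimensional Rashba Fermi gas. For equal masses, they found numerically that a universal trimer lies below the dimer for $E_b<1.66E_0$, and that one particle-hole pair widens its stability window in a dilute Fermi sea. Their variational states contain at most three fermions above the Fermi level. This leaves open whether larger clusters bind, and what the true ground-state energy is.

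In this work, we settle both questions for the same model at weak coupling, without restricting the wave function. The energy is that of an impurity localized in a large cloud of fermions, and is given by a functional of the Pekar type [10]. Such functionals have been proposed for Fermi polarons with long-range forces in the Thomas-Fermi approximation, where localization needs a finite coupling strength [11]. Here it occurs for arbitrarily weak contact forces, and the functional is asymptotically exact. The mechanism builds on the known fact that a static well binds many states in a band with a ring of minima [12,13].

*Model.*— We set $\hbar=2m_a=k_0=1$, where $m_a$ is the fermion mass and $k_0$ is the radius of the Rashba ring. The energy unit is then $E_0=\hbar^2k_0^2/2m_a$. Measured from the band bottom, the helicity branches have energies $(|\mathbf k|\pm1)^2$, and each has spin-up amplitude $1/\sqrt2$. The impurity has position $\mathbf R$, momentum $\mathbf P$ and mass $m_a/\eta$. The Hamiltonian of Ref. [9] reads

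$$H=H_0+UB^\dagger B,\qquad H_0=T+\eta \mathbf P^2,\qquad (B\Psi)(\mathbf R)=a_\uparrow(\mathbf R)\Psi(\mathbf R).\tag{1}$$

Here $T\ge0$ is the energy of particles and holes above the Fermi sea at chemical potential $\mu\ge0$, on the infinite plane. The spin-up field $a_\uparrow$ contains wave vectors $|\mathbf k|<\Lambda$, with $\Lambda\ge2$. The bare coupling $U$ and our small parameter $g$ are defined by

$$-\frac1U=\int_{|\mathbf k|<\Lambda}\frac{d^2k}{(2\pi)^2}\frac1{E_b+(1+\eta)k^2},\qquad g=\frac{4\pi(1+\eta)}{\ln(E_0/E_b)},\tag{2}$$

so that $E_b$ is the two-body binding energy without SOC. We write $E(\mu)$ for the bottom of the spectrum of $H$. At $\mu=0$, we write $E_N$ for the lowest energy with $N$ fermions, so the trimer is $N=2$ and $E(0)=\inf_NE_N$.

All limits below are taken as $g\to0$ at any fixed $\eta>0$. They are uniform in $\Lambda\ge2$, and hence universal and valid in the zero-range limit. Proofs are given in the Supplemental Materials.

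*Clusters in the zero-density limit.*— We first describe the physical picture. A fermion near the ring moves along a straight line, with direction $\mathbf e_\theta$ and impact parameter $b$. It sees a smooth impurity density $\rho$ as a one-dimensional delta well, with binding wave number $g\kappa_\rho$. The well strength and the measure counting these channels are

$$\kappa_\rho(\theta,b)=\frac14\int ds\,\rho(b\,\mathbf e_\theta^\perp+s\,\mathbf e_\theta),\qquad d\sigma=\frac{d\theta\,db}{2\pi},\quad 0\le\theta<2\pi.\tag{3}$$

An impurity of size $\ell$ intercepts about $\ell$ channels, and each binds a fermion with energy of order $g^2/\ell^2$. The total gain $g^2/\ell$ competes with the localization cost $\eta/\ell^2$. This suggests a size $g^{-2}$, a fermion number $g^{-2}$ and an energy $g^4$.

Our first result confirms these scales. If $Ng^2\to z\in(0,\infty)$, then

$$\frac{E_N}{g^4}\to\mathcal E_{\rm cl}(z)=\inf_{\|\varphi\|=1}\Big[\eta\|\nabla\varphi\|^2-\sup_{\sigma(S)\le z}\int_S d\sigma\,\kappa_{|\varphi|^2}^2\Big],\tag{4}$$

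where $S$ is the set of occupied channels. The function $\mathcal E_{\rm cl}$ vanishes for $z\le16\eta$ and is strictly negative for $z>16\eta$. Self-trapping therefore sets in at the fermion number

$$N_c=\frac{16\eta}{g^2}=\frac{\eta}{\pi^2(1+\eta)^2}\ln^2\frac{E_0}{E_b}.\tag{5}$$

The energy drops by an amount of order $g^4$ between $N=\lfloor N_c\rfloor$ and $2\lfloor N_c\rfloor$. Hence, for small $g$, some $N>N_c$ satisfies $E_{N-1}-E_N\ge cg^6$ with $c>0$. Since the fermions do not interact with each other, this cluster lies below all its breakup thresholds. *Bound clusters with arbitrarily many fermions thus exist at every mass ratio.*

When $N$ is unrestricted, the channel sum becomes a Coulomb self-attraction, and we obtain

$$E(0)=-\big[1+o(1)\big]\,\pi^2c_P\,\frac{(1+\eta)^4}{\eta}\,\frac{E_0}{\ln^4(E_0/E_b)}.\tag{6}$$

Here $c_P$ is the two-dimensional Pekar constant,

$$-c_P=\inf_{\|\varphi\|=1}\Big[\|\nabla\varphi\|^2-\iint d^2x\,d^2y\,\frac{|\varphi(\mathbf x)|^2|\varphi(\mathbf y)|^2}{|\mathbf x-\mathbf y|}\Big].$$

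A Gaussian gives $c_P\ge\pi/8$, and the published numerical value is $0.4047$ [14].

Small clusters are far more weakly bound. For small $g$ and all $N$,

$$|E_N|\le C E_0\,(E_b/E_0)^{c/\sqrt N},\tag{7}$$

with positive constants that depend only on $\eta$. The ratio of the true binding energy to that of the trimer therefore diverges faster than any power of $\ln(E_0/E_b)$.

*Clusters in the presence of a Fermi sea.*— The Fermi sea competes with binding when $\mu$ is comparable to the binding energy per fermion. For $\mu=\nu^2g^6$ with any fixed $\nu\ge0$, we prove

$$\frac{E(\mu)}{g^4}\to\mathcal E(\nu)=\inf_{\|\varphi\|=1}\Big[\eta\|\nabla\varphi\|^2-\int d\sigma\,F_\nu(\kappa_{|\varphi|^2})\Big],\tag{8}$$

where

$$F_\nu(\kappa)=\kappa^2+\frac2\pi\int_0^\nu dk\,k\arctan\frac{\kappa}{k}.\tag{9}$$

The two terms of $F_\nu$ come from the bound state of a channel and from the phase shifts of its occupied scattering states. Equation (6) is the case $\nu=0$.

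*Effects of the Fermi sea.*— The spin-up density is $n_\uparrow=\sqrt\mu/2\pi$, so a delocalized impurity has mean-field energy $-gn_\uparrow=-g^4\nu/2\pi$. Separating this term gives

$$\mathcal E(\nu)=-\frac\nu{2\pi}-\Delta(\nu),\qquad \frac{\Delta(0)}4\le\Delta(\nu)\le\Delta(0)=\frac{c_P}{256\pi^2\eta}.\tag{10}$$

The total binding increases with $\nu$. The self-trapping energy $\Delta(\nu)$ decreases, but only to $\Delta(0)/4$ as $\nu\to\infty$. It thus survives throughout the scaling regime.

This energy is inaccessible to truncated wave functions. Let $E^{(m)}$ be the lowest energy among all states with at most $m$ fermions above the Fermi level. Then

$$\liminf\,\frac{E^{(m)}}{g^4}\ge-\frac\nu{2\pi}\qquad\text{whenever } mg^2\to0.\tag{11}$$

The polaron, dressed dimer and dressed trimer of Ref. [9] have $m\le3$. To leading order, each misses at least $g^4\Delta(\nu)$, as does every extension to a fixed number of particle-hole pairs. None of them describes the ground state in this corner of the phase diagram.

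*Detection.*— Radio-frequency transfer of the impurity to a noninteracting state requires an energy of at least $|E(\mu)|$. Equations (6) and (7) give very different dependences of this threshold on $E_b$ for the cluster and the trimer. At finite density, Eq. (8) predicts that $E/g^4$ depends on $\mu$ and $E_b$ only through $\mu/g^6$.

For equal masses, $|E(0)|\simeq64E_0/\ln^4(E_0/E_b)$ and $N_c=\ln^2(E_0/E_b)/4\pi^2$, so large clusters require very low temperatures. Our results are asymptotic. They do not locate the coupling at which larger clusters overtake the trimer, nor do they test the phase boundaries of Ref. [9] at $E_b\sim E_0$.

*Summary.*— We have obtained the leading ground-state energy of an impurity weakly attracted to a dilute Rashba Fermi gas, at every mass ratio. The ring of band minima supports universal clusters of unbounded size, whose energy is parametrically below that of the trimer. Their self-trapping energy persists in a dilute Fermi sea and is missed at every finite order of the particle-hole expansion.

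## Supplemental Materials

We treat Eqs. (4) and (8) together. The symbol $\mathcal W[\rho]$ denotes the subtracted term in either functional, with $\nu=0$ for Eq. (4). Constants $C$ are independent of $g$, $\Lambda$, $N$ and the auxiliary parameters $\epsilon,M,D$ introduced below. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $g\to0$ with these parameters fixed. All estimates are uniform in $\Lambda\ge2$.

### A. Properties of the limiting functionals

For $\rho=|\varphi|^2$ with $\|\varphi\|=1$,

$$\int d\sigma\,\kappa_\rho=\frac14,\qquad \kappa_\rho\le\frac{\|\nabla\varphi\|}4,\qquad \int d\sigma\,\kappa_\rho^2=\frac1{16\pi}\iint\frac{\rho(\mathbf x)\rho(\mathbf y)}{|\mathbf x-\mathbf y|}.\tag{S1}$$

The second relation follows from $\sup_b\kappa_\rho\le\frac12\int db\,|\partial_b\kappa_\rho|$ and the Cauchy-Schwarz inequality. The third uses $\int d\theta\,\delta(\mathbf e_\theta^\perp\cdot\mathbf x)=2/|\mathbf x|$. By scaling, it gives $\mathcal E(0)=-c_P/(256\pi^2\eta)$, so Eq. (8) implies Eq. (6).

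Differentiating Eq. (9) gives

$$F_\nu'(\kappa)=\frac{2\nu}\pi+\kappa\Big[1+\frac2\pi\arctan\frac\kappa\nu\Big].$$

Thus $F_\nu-2\nu\kappa/\pi$ decreases with $\nu$ and lies between $\kappa^2/2$ and $\kappa^2$, which proves Eq. (10). It exceeds $\kappa^2/2$ by at most $2\kappa^3/3\pi\nu$. Since $\int d\sigma\,\kappa_\rho^3\le\|\nabla\varphi\|^2/64$, we get $\Delta(\infty)=\Delta(0)/4$.

Both functionals $\mathcal W$ are convex and translation invariant. By Eq. (S1), $\mathcal W[|\varphi|^2]$ is continuous in $\varphi\in H^1$ and grows at most linearly in $\|\nabla\varphi\|$. Therefore

$$\mathcal E_\gamma=\inf_{\|\varphi\|=1}\big(\eta\|\nabla\varphi\|^2-\mathcal W[\gamma|\varphi|^2]\big)$$

is finite and concave in $\gamma>0$, and hence continuous. Dilating $\varphi$ shows that $\mathcal E_\gamma\le0$.

In Eq. (4), Eq. (S1) gives $\mathcal W\le z\|\nabla\varphi\|^2/16$. Hence $\mathcal E_{\rm cl}=0$ for $z\le16\eta$.

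For $z>16\eta$, take $\varphi=e^{-|x_1|}f(x_2)$ with $f$ a wide normalized Gaussian. Then $\kappa_\rho=1/4$ on the line $x_1=0$, while $\|\nabla\varphi\|^2$ is arbitrarily close to 1. So $z\kappa_\rho^2>\eta\|\nabla\varphi\|^2$ on an open set of lines. Dilating $\varphi$ by a factor $s$ multiplies both sides by $s^{-2}$ and the measure of this set by $s$. Once that measure exceeds $z$, the functional is negative. This proves the threshold (5).

### B. Estimates near the degenerate ring

Label one-body states by the wave vector $k\mathbf e_\theta$, with $k=1+r\in\mathbb R$ and $k<0$ for the upper branch. The one-body space is then $L^2(dr\,d\theta)$, and the energy is $r^2$.

For a trace-class one-body operator $Y$, let $\hat Y$ be its second quantization, without normal ordering. This map preserves operator order and commutators. The Pauli principle gives $\|\hat Y\|\le\|Y\|_1$, where $\|\cdot\|_1$ is the trace norm.

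For a potential $V\ge0$, the operator $\hat n[V]=\int Va_\uparrow^\dagger a_\uparrow$ is the second quantization of $A^\dagger A$, where

$$A\psi=\int dr\,A_r\psi(r,\cdot),\qquad (A_rf)(\mathbf x)=\sqrt{\frac{|k|V(\mathbf x)}{8\pi^2}}\int d\theta\,e^{ik\mathbf e_\theta\cdot\mathbf x}f(\theta),$$

and $A_r=0$ for $|k|\ge\Lambda$. Let $\Pi$ project on $|r|<\delta$, where $2\sqrt\mu\le\delta\le1$, and put $V_\delta=\Pi A^\dagger A\Pi$.

Suppose that $V(\mathbf x)=\ell^{-2}v(\mathbf x/\ell)$, with $\ell\ge1$ and $0\le v\le C(1+x^2)^{-5/2}$. We claim that, for $0<\epsilon\le1$,

$$\|V_\delta\|\le \frac{C\delta}{\ell},\qquad \|V_\delta\|_1=\frac\delta{2\pi}\int V,\qquad \hat n[V]\le(1+\epsilon)\hat V_\delta+\frac{C}{\epsilon\ell\delta}\,T.\tag{S2}$$

The operator $A_r^\dagger A_r$ is monotone in $v$. We may thus bound it by replacing $v$ with $C(1+x^2)^{-3/2}$, whose Fourier transform is $2\pi Ce^{-|\mathbf q|}$. The resulting kernel is proportional to $|k|e^{-\ell|k||\mathbf e_\theta-\mathbf e_{\theta'}|}$. Integrating over $\theta'$ gives $\|A_r\|^2\le C/\ell$ for every $r$.

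The Cauchy-Schwarz inequality in $r$ now yields the first bound in Eq. (S2), and also

$$\|A(1-\Pi)\psi\|^2\le \frac{C}{\ell\delta}\|r(1-\Pi)\psi\|^2 .$$

Since $r^2\le\frac43(r^2-\mu)$ for $|r|\ge\delta$, the third bound follows by splitting $A=A\Pi+A(1-\Pi)$. The trace follows from the Hilbert-Schmidt norm $\|A_r\|_2^2=(|k|/4\pi)\int V$.

Finally, let $V_\delta^0$ be obtained from $V_\delta$ by replacing $A_r$ with $A_0$. For $|r|\le1/2$, we have $\|A_r-A_0\|_2\le C|r|\ell$, because $\int V(1+|\mathbf x|)^2\le C\ell^2$. Hence, for $\delta\ell\le1/2$,

$$\|V_\delta-V_\delta^0\|_1\le C\delta^2\ell.\tag{S3}$$

### C. Fermions in a static impurity cloud

Take $\ell=g^{-2}$ and $\delta=Dg^3$, with $D>2\nu$ fixed. Let $V=g\ell^{-2}v(\mathbf x/\ell)$, where $v\ge0$ ranges over a bounded set of Schwartz functions. We show that, uniformly in $v$,

$$\inf{\rm spec}\,(T-\hat V_\delta)=-g^4\big(\mathcal W_D[v]+o(1)\big),\tag{S4}$$

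where $\mathcal W_D$ increases to $\mathcal W$ as $D\to\infty$.

By Eq. (S3), replacing $V_\delta$ with $V_\delta^0$ costs $O(g^5)$. The problem then separates in the eigenbasis of an operator on the ring, as in Ref. [13]. This operator is

$$\mathcal K=\pi g^{-3}A_0^\dagger A_0,\qquad \mathcal K(\theta,\theta')=\frac\ell{8\pi}\,\tilde v\big(\ell(\mathbf e_\theta-\mathbf e_{\theta'})\big),$$

with $\tilde v$ the Fourier transform of $v$. Its eigenvalues $\kappa_j\ge0$ are uniformly bounded.

Rescale $r$ by $g^3$ and energies by $g^6$. Channel $j$ then has dispersion $r^2-\nu^2$ on $|r|<D$, and a rank-one potential with constant kernel $-\kappa_j/\pi$. Denote its ground-state energy shift by $-F_{\nu,D}(\kappa_j)$. By the variational principle, $F_{\nu,D}$ is convex in $\kappa$ and increasing in $D$.

Fumi's theorem [15] states that this shift is $-1/\pi$ times the integral of the phase shift up to the Fermi level, with each bound state contributing $\pi$ above its energy. Here it reads

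$$F_{\nu,D}(\kappa)=\frac1\pi\int_{-\infty}^{\nu^2}de\,\Big|\arg\Big(1-\frac\kappa\pi\int_{-D}^D\frac{dr}{r^2-e-i0}\Big)\Big|.$$

As $D\to\infty$, the integrand tends to $\pi$ for $-\kappa^2<e<0$ and to $\arctan(\kappa/\sqrt e)$ for $e>0$. It vanishes for $e<-\kappa^2$. Dominated convergence gives $F_{\nu,D}\uparrow F_\nu$.

To sum over channels, write ${\rm Tr}\,\mathcal K^p$ as an integral over $p$ angles, and rescale $p-1$ consecutive differences by $\ell$. Since $\tilde v$ decays rapidly, dominated convergence gives

$$\frac{{\rm Tr}\,\mathcal K^p}{\ell}\to\int d\theta\int\prod_{i=1}^p\Big[ds_i\,\frac{\tilde v(s_i\mathbf e_\theta^\perp)}{8\pi}\Big]\delta\Big(\sum_is_i\Big)=\int d\sigma\,\kappa_v^p$$

for each $p\ge1$, uniformly in $v$. The last equality holds because $\tilde v(s\mathbf e_\theta^\perp)$ is the Fourier transform of $4\kappa_v(\theta,b)$ in $b$.

Polynomial approximation of $f(\kappa)/\kappa$, together with ${\rm Tr}\,\mathcal K/\ell=\frac14\int v$, now gives

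$$\ell^{-1}\sum_jf(\kappa_j)\to\int d\sigma\,f(\kappa_v)\tag{S5}$$

whenever $f(\kappa)/\kappa$ extends continuously to $\kappa=0$ and is continuous elsewhere. The convergence is uniform over bounded equicontinuous families of such quotients. Taking $f=F_{\nu,D}$ proves Eq. (S4), with $\mathcal W_D[v]=\int d\sigma\,F_{\nu,D}(\kappa_v)$.

At $\mu=0$ and fixed $N$, each channel has at most one bound state, and the $N$ deepest are filled. Their total binding energy, in units of $g^6$, is

$$\min_{\tau\ge0}\Big[\tau N+\sum_j\big(F_{0,D}(\kappa_j)-\tau\big)_+\Big].$$

Convexity and $0\le F_{0,D}\le\kappa^2$ imply $0\le F_{0,D}'\le4\kappa$. The functions $(F_{0,D}-\tau)_+/\kappa$ are therefore uniformly Lipschitz, and Eq. (S5) applies uniformly in $\tau$. This proves Eq. (S4), with $\mathcal W_D[v]=\sup_{\sigma(S)\le z}\int_Sd\sigma\,F_{0,D}(\kappa_v)$.

### D. Renormalization of the contact interaction

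We use the Birman-Schwinger principle, developed for Fermi polarons in Ref. [16]. For $X\ge{\rm const}>0$ and bounded $Z$,

$$Z^\dagger Z\le\lambda X\iff ZX^{-1}Z^\dagger\le\lambda.\tag{S6}$$

Thus, for $E>0$, we have $H\ge-E$ if and only if $\mathcal G(E)=B(H_0+E)^{-1}B^\dagger\le1/|U|$. For small $g$, we prove

$$B(T+1)^{-2}B^\dagger\le C,\qquad \mathcal G(1)\le\frac1{|U|}-\frac1g+C.\tag{S7}$$

We also prove that, for $w$ in the spectral subspace $T\le1$, $|\mathbf P|\le3$,

$$\langle w,\mathcal G(1)w\rangle\ge\Big(\frac1{|U|}-\frac1g-C\Big)\|w\|^2.\tag{S8}$$

Write $B=B_++B_-$. Here $B_-$ creates a hole, so $\|B_-\|^2=n_\uparrow\le1$. The operator $B_+=c(f_{\mathbf R})$ annihilates a particle in the orbital $f_{\mathbf R}$, the cut-off spin-up delta function projected above the Fermi level. Let $\varepsilon=r^2-\mu\ge0$ be the particle energy.

The Pauli principle gives $c(f)e^{-tT}c^\dagger(f)\le\langle f,e^{-t\varepsilon}f\rangle$. Integrating against $te^{-t}dt$ yields

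$$B_+(T+1)^{-2}B_+^\dagger\le\langle f,(\varepsilon+1)^{-2}f\rangle\le C.$$

This proves the first bound in Eq. (S7). It also gives $\|B_+(H_0+1)^{-1}\|\le C$, so all terms of $\mathcal G(1)$ containing $B_-$ are bounded by $C$.

In the remaining term, write $(H_0+1)^{-1}=\int_0^\infty dt\,e^{-t(H_0+1)}$ and use

$$c(f)e^{-tT}c^\dagger(f')=\langle f,e^{-t\varepsilon}f'\rangle e^{-tT}-c^\dagger(e^{-t\varepsilon}f')\,e^{-tT}c(e^{-t\varepsilon}f).$$

The first, direct, part produces the operator

$$\frac12\sum_\pm\int'\frac{d^2k}{(2\pi)^2}\frac1{T+1+\varepsilon_{\mathbf k\pm}+\eta(\mathbf P-\mathbf k)^2},$$

where the prime restricts to unoccupied states with $|\mathbf k|<\Lambda$. Replacing $\varepsilon_{\mathbf k\pm}$ by $k^2$ and restoring the occupied annulus changes it by at most $C$.

Completing the square shows that the resulting integral is largest at $T=0$, $\mathbf P=0$. There it equals $\ln[1+(1+\eta)\Lambda^2]/[4\pi(1+\eta)]$, which is within $C$ of $1/|U|-1/g$ by Eq. (2). For $T\le1$ and $|\mathbf P|\le3$, the integral is within $C$ of this maximum.

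It remains to bound the second, exchange, part. Decompose $w=\sum_{j\ge0}w_j$ into the spectral shells $2^j\le T+1<2^{j+1}$. In $w_j$, no particle has $\varepsilon\ge2^{j+1}$. The part of $f_{\mathbf y}$ below that energy has squared norm at most $C2^j$. Hence, for every $\mathbf y$,

$$\big\|e^{-t(T+1)/2}c(e^{-t\varepsilon}f_{\mathbf y})w(\mathbf R)\big\|\le C\sum_j2^{j/2}e^{-t2^{j-1}}\|w_j(\mathbf R)\|\equiv \beta_t(\mathbf R).$$

The kernel $\Gamma_t$ of $e^{-t\eta\mathbf P^2}$ is positive and has unit integral. The modulus of the exchange expectation is therefore at most

$$\int dt\iint\Gamma_t(\mathbf R-\mathbf R')\beta_t(\mathbf R)\beta_t(\mathbf R')\le\int dt\int\beta_t^2\le C\sum_{i,j}2^{-|i-j|/2}\|w_i\|\|w_j\|\le C\|w\|^2.$$

This completes the proof of Eqs. (S7) and (S8).

### E. Upper bound on the energy

Fix $\gamma<1$, $D>2\nu$, and a normalized $\varphi$ with smooth, compactly supported Fourier transform. Put $\phi(\mathbf R)=g^2\varphi(g^2\mathbf R)$, $V=\gamma g|\phi|^2$ and $\delta=Dg^3$.

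Choose a fermion state that minimizes $T-\hat V_\delta$ to within $g^5$ and has no particles at $|r|>\delta$. Since $\|\hat V_\delta\|=O(g^4)$, it has $\langle T\rangle=O(g^4)$. Project it onto $T\le g^2$ and normalize, calling the result $\Xi$. This changes the vector by $O(g)$ and does not raise $\langle T\rangle$. The energy therefore rises by at most $O(g^5)$.

Let $\Psi=\phi\otimes\Xi$ and $w=B\Psi$. Then $\gamma g\|w\|^2=\langle\hat V_\delta\rangle_\Xi$, and Eq. (S4) gives

$$E\equiv\gamma g\|w\|^2-\langle H_0\rangle_\Psi=g^4\big(\mathcal W_D[\gamma|\varphi|^2]-\eta\|\nabla\varphi\|^2+o(1)\big).$$

The ground-state energy is never positive, so we need only consider $E>0$.

The vector $\Psi$ lies in the subspace $H_0\le2g^2$, and $w$ satisfies the hypothesis of Eq. (S8). With $X=(H_0+E)(H_0+1)$, we have $\mathcal G(E)=\mathcal G(1)+(1-E)BX^{-1}B^\dagger$. The Cauchy-Schwarz inequality gives

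$$\langle w,BX^{-1}B^\dagger w\rangle\ge\frac{\|w\|^4}{\langle X\rangle_\Psi}\ge\frac{\|w\|^2}{(1+2g^2)\gamma g}.$$

Consequently, for small $g$,

$$\frac{\langle w,\mathcal G(E)w\rangle}{\|w\|^2}\ge\frac1{|U|}-\frac1g-C+\frac{1-E}{(1+2g^2)\gamma g}>\frac1{|U|}.$$

By Eq. (S6), the ground-state energy is below $-E$. The argument also holds at fixed $N$, since $B^\dagger w$ has the same fermion number as $\Psi$. Let $g\to0$ and then $D\to\infty$, optimize over $\varphi$, and let $\gamma\to1$. This gives the upper bounds in Eqs. (4) and (8).

### F. Lower bound on the energy

We follow the overall strategy of Lieb and Thomas for the Fröhlich polaron [17]: remove large momentum transfers, localize the impurity, and treat finitely many variables classically. The first and last steps need different arguments for fermions. Fix $0<\epsilon<1/2$.

**Removing large impurity momenta.** Let $\mathcal P$ be the identity, the projector on $N$ fermions, or the projector on at most $m$ particles above the Fermi level. Each commutes with $T$ and $\mathbf P$. By Eq. (S6), $H\ge-E$ on the range of $\mathcal P$ if

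$$\mathcal G_{\mathcal P}(E)\equiv B\mathcal P(H_0+E)^{-1}B^\dagger\le1/|U|.$$

Let $u_q$ be the normalized Gaussian with Fourier transform $\tilde u_q=e^{-\mathbf P^2/2q^2}$. For $0<K,E<1$, we have the following inequality between commuting operators:

$$\frac1{(H_0+E)(H_0+1)}\le\frac{\tilde u_K^2}{H_0+E}+2\int_K^1\frac{dq}q\frac{\tilde u_{2q}^2}{T+\eta q^2}+\frac C{(T+1)^2}.$$

To see this, insert

$$1=e^{-P^2/K^2}+\int_K^1\frac{2P^2}{q^3}e^{-P^2/q^2}dq+(1-e^{-P^2}).$$

Then use $x/(T+\eta q^2x)\le\max(1,x)/(T+\eta q^2)$ and $\max(1,x)e^{-x}\le e^{-x/4}$, with $x=P^2/q^2$. For the last term, use $(1-e^{-P^2})/H_0\le1/(T+\eta)$.

Combining this inequality with Eq. (S7) gives

$$\mathcal G_{\mathcal P}(E)\le\frac1{|U|}-\frac1g+C+B\frac{\mathcal P\tilde u_K^2}{H_0+E}B^\dagger+2\int_K^1\frac{dq}q\,B\frac{\mathcal P\tilde u_{2q}^2}{T+\eta q^2}B^\dagger.\tag{S9}$$

The operator $\tilde u_q$ acts by convolution with a probability density. Jensen's inequality therefore gives $\tilde u_qB^\dagger B\tilde u_q\le\hat n_q$, where $\hat n_q=\hat n[u_q(\cdot-\mathbf R)]$. By Eq. (S6), for $X$ a strictly positive function of $T$ and $\mathbf P$,

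$$\mathcal P\hat n_q\mathcal P\le\lambda X\mathcal P\quad\Longrightarrow\quad B\mathcal P\tilde u_q^2X^{-1}B^\dagger\le\lambda.\tag{S10}$$

Choose $K=Mg^2$ with $M^{3/2}\ge2\nu$. For $K\le q\le1$, Eq. (S2) with $\ell=1/q$ and $\delta=q^{3/2}$ gives

$$\hat n_{2q}\le Cq^{-1/2}(T+\eta q^2).$$

The integral in Eq. (S9) is thus at most $C/(g\sqrt M)$. For large fixed $M$ and small $g$, Eqs. (S9) and (S10) show that, on the range of $\mathcal P$,

$$H_0-(1+\epsilon)g\,\hat n_K\ge-E\quad\Longrightarrow\quad H\ge-E.$$

**Restricting the fermions to the ring.** Apply Eq. (S2) to $\hat n_K$ with $\delta=Dg^3$. After multiplication by $(1+\epsilon)g$, the coefficient of $T$ is $CM/(\epsilon D)$, which is below $\epsilon$ for large fixed $D$. Hence

$$H_0-(1+\epsilon)g\,\hat n_K\ge(1-\epsilon)H',\qquad H'=T+\eta\mathbf P^2-W(\mathbf R).\tag{S11}$$

Here $W(\mathbf R)=\hat Y_{\mathbf R}$, with $Y_{\mathbf R}=\gamma g\,[u_K(\cdot-\mathbf R)]_\delta$ and $\gamma=(1+\epsilon)^2/(1-\epsilon)$. It suffices to bound $H'$ from below by a negative number.

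By Eq. (S2), $\|Y_{\mathbf R}\|=O(g^6)$ and $\|Y_{\mathbf R}\|_1=O(g^4)$. Moreover, $r^2=O(g^6)$ on the range of $Y_{\mathbf R}$. Taking trace norms of the one-body commutators gives

$$\|[W(\mathbf R),W(\mathbf R')]\|,\ \|[W(\mathbf R),T]\|\le\zeta=O(g^{10}).\tag{S12}$$

Applying the trace formula in Eq. (S2) to the positive and negative parts of a difference of Gaussians also gives

$$\|W(\mathbf R)-W(\mathbf R')\|\le O(g^6)|\mathbf R-\mathbf R'|.$$

**Localizing the impurity.** In the rest of this section, $\mathcal P$ is the identity or fixes $N$, so it commutes with $W$. Insert a smooth partition of unity in $\mathbf R$, and use the standard IMS localization formula. This confines the impurity to a square of side $s/g^2$, at a cost $Cg^4/s^2$. We fix $s$ so that the cost is below $\epsilon g^4$. By translation invariance, one square suffices.

Divide the square into $J$ cells with indicator functions $\chi_j$, and replace $W(\mathbf R)$ by its central value $W_j$ in each cell. The error is below $\epsilon g^4$ for some $J$ independent of $g$. We are left with

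$$H''=T+t-\sum_{j=1}^J\chi_jW_j,$$

where $t$ is $\eta\mathbf P^2$ with Dirichlet boundary conditions.

**Reducing to product states.** Let $E_{\rm prod}$ be the infimum of $H''$ over products of an impurity state and a fermion state. We claim that

$$\inf{\rm spec}\,H''\ge E_{\rm prod}-C_J\sqrt\zeta.\tag{S13}$$

The idea is an approximate joint measurement of the $W_j$, in the manner of Arthurs and Kelly [18]. Add $J$ pointer coordinates $y_j$ with momenta $p_j$, in a centered Gaussian state $\Omega$ with $\langle y_j^2\rangle=\zeta/2$ and $\langle p_j^2\rangle=1/(2\zeta)$. For any normalized $\Psi$ of finite energy, put

$$\Psi'=\mathcal U(\Psi\otimes\Omega),\qquad \mathcal U=e^{-ip\cdot W},\qquad p\cdot W=\sum_jp_jW_j.$$

At fixed $p$ and for $0\le\tau\le1$, conjugation by $e^{-i\tau p\cdot W}$ changes $T$ or any $W_j$ by at most $\zeta\sum_i|p_i|$ in norm, by Eq. (S12). In addition,

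$$\mathcal U^\dagger y_j\mathcal U=y_j+\int_0^1d\tau\,e^{i\tau p\cdot W}W_je^{-i\tau p\cdot W}.$$

It follows that

$$|\langle H''\rangle_{\Psi'}-\langle H''\rangle_\Psi|\le C_J\sqrt\zeta,\qquad \|(y_j-W_j)\Psi'\|\le C_J\sqrt\zeta.$$

For each value of $y$, let $\phi_y$ be the ground state of $t-\sum_jy_j\chi_j$, and put $\bar\chi_j=\langle\chi_j\rangle_{\phi_y}$. Then

$$H''\ge\Big[T+\langle t\rangle_{\phi_y}-\sum_j\bar\chi_jW_j\Big]+\sum_j(y_j-W_j)(\chi_j-\bar\chi_j).$$

The bracket is at least $E_{\rm prod}$, and $\|\chi_j-\bar\chi_j\|\le1$. Taking the expectation in $\Psi'$ proves Eq. (S13). Its error is $O(g^5)$.

**Evaluating the product energy.** Undo the cell approximation, at a further cost $\epsilon g^4$. For an impurity state $g^2\varphi(g^2\mathbf R)$, the fermions see the potential of Sec. C with $v=\gamma\,u_M*|\varphi|^2$. These functions form a bounded set of Schwartz functions, since $\varphi$ is normalized and supported in a fixed square.

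Convexity and translation invariance give

$$\mathcal W_D[v]\le\mathcal W[v]\le\mathcal W[\gamma|\varphi|^2].$$

Equation (S4) therefore yields $H'\ge g^4[\mathcal E_\gamma-3\epsilon-o(1)]$. Letting $g\to0$ and then $\epsilon\to0$ proves the lower bounds in Eqs. (4) and (8).

### G. Small clusters and truncated wave functions

To prove Eq. (7), set $\mu=0$ and fix $N$. Then $\hat V_\delta\le N\|V_\delta\|$. Equation (S2) with $\ell=1/q$ and $\delta=q/\sqrt N$ gives

$$\hat n_q,\ \hat n_{2q}\le C\sqrt N\,(T+q^2).$$

Choosing $K=\sqrt E$ in Eq. (S9) and using Eq. (S10), we find

$$\mathcal G_{\mathcal P}(E)\le\frac1{|U|}-\frac1g+C\sqrt N\Big(1+\ln\frac1E\Big).$$

Hence $|E_N|\le\exp[1-1/(Cg\sqrt N)]$ whenever the right-hand side is below 1. Otherwise the same bound follows from $|E_N|\le|E(0)|=O(g^4)$. Substituting Eq. (2) gives Eq. (7).

To prove Eq. (11), let $\mathcal P$ project on at most $m$ particles above the Fermi level. The reduction to Eq. (S11) applies on its range. Let $\Pi_F$ project on the Fermi sea. Since $Y=Y_{\mathbf R}\ge0$,

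$$Y\le(1+\epsilon)\Pi_FY\Pi_F+(1+\epsilon^{-1})(1-\Pi_F)Y(1-\Pi_F).$$

Using ${\rm Tr}\,\Pi_FY=\gamma gn_\uparrow$ and $\|Y\|=O(g^6)$, we obtain

$$\mathcal PH'\mathcal P\ge-(1+\epsilon)\gamma\,\frac{\nu g^4}{2\pi}-m\,O(g^6).$$

If $mg^2\to0$, the last term is $o(g^4)$. Letting $\epsilon\to0$ proves Eq. (11).
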